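# Exact N = 1 Supersymmetric Non-Abelian Compensator Mechanism for Extra Vector Multiplet

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an exact form of the $N=1$ compensator mechanism of Nishino and Rajpoot, in which an extra vector multiplet $(K_\mu,\rho,C_{\mu\nu\rho})$ absorbs a charged tensor multiplet $(B_{\mu\nu},\chi,\varphi)$. The new ingredient is a unitary matrix superfield $g=e^\varphi$ obeying the linear constraint $\nabla^2g=0$. For any compact gauge group $G\subset U(N)$, with these two multiplets valued in $\mathfrak u(N)$, we obtain a polynomial lagrangian that is invariant to all orders. Supersymmetry closes off shell, with no further fields in the two multiplets. The extra vector has full Yang-Mills self-interactions, and the bosonic energy is non-negative on an explicit domain around the vacuum. For $G=U(N)$ or $SU(N)$ the propagating fields are exactly those of the original model. We prove that a coset-valued compensator admits such a constraint if and only if the coset has an invariant flat torsion-free complex connection. Finally, we complete the original cubic lagrangian to all orders, for any compact group and any real representation, and show that its transformation rule cannot close off shell.

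*Key Words:* N=1 Supersymmetry, Compensators, Variant Vector Multiplet, Non-Abelian Tensors, Off-Shell Closure.

## 1. Introduction

Supersymmetric versions of the Proca-Stueckelberg mechanism [1] with charged tensors have been developed along several lines. A massive two-form multiplet coupled to Yang-Mills (YM) fields was constructed at cubic order in [2]. Sezgin and Wulff [3] completed it to all orders and dualized it to a Proca-YM system. Non-Abelian tensor hierarchies have been formulated in superspace in [4] and most recently in [5]. There the three-form belongs to a variant *chiral* multiplet. Supersymmetric Freedman-Townsend models [6] have self-interacting two-forms, but no three-form.

A three-form can instead replace the auxiliary field of a *vector* multiplet. The Abelian multiplet of this kind is due to Gates and Siegel [7]. As remarked in [8], its potential does not solve the non-Abelian superspace constraints. Nishino and Rajpoot proposed massive non-Abelian versions in [9] and [10]. The model of [10] has a YM vector multiplet (VM), a tensor multiplet (TM) and an extra vector multiplet (EVM), and its lagrangian is given through cubic order. (We recall that the journal version announces quartic terms, but we have not been able to consult it. Equation numbers of [10] refer to the arXiv version.) It is also stated in [10] that the usual linear superfield cannot describe the charged TM. We know of no all-order result for this field content.

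In this paper we describe the TM by a linear superfield that takes values in $U(N)$. We take the group-valued compensator and the form of the tensor field strengths from [9]. The idea of fixing an auxiliary field by a constraint on a group-valued superfield has a precedent in the $N=2$ non-linear multiplet [11]. The degrees of freedom (DOF) per generator are listed in Table 1.

| | $A_\mu$ | $\lambda$ | $d$ | $B_{\mu\nu}$ | $\chi$ | $\varphi$ | $K_\mu$ | $\rho$ | $C_{\mu\nu\rho}$ |
|---|---|---|---|---|---|---|---|---|---|
| Off-shell, before absorption | 3 | 4 | 1 | 3 | 4 | 1 | 3 | 4 | 1 |
| Off-shell, after absorption | 3 | 4 | 1 | 0 | 4 | 0 | 4 | 4 | 4 |
| On-shell, after absorption | 2 | 2 | 0 | 0 | 2 | 0 | 3 | 2 | 1 |

*Table 1: DOF of the VM, TM and EVM*

Our results go beyond the earlier work in four respects:

**(i)** The lagrangian and the transformation rule are exact and polynomial, and the algebra closes off shell (section 3).

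**(ii)** The extra vector has YM self-interactions, which are absent in [3] and [10]. All kinetic terms keep their physical signs on an explicit domain (section 4).

**(iii)** We give a necessary and sufficient condition for such an off-shell multiplet to exist on a coset (section 6).

**(iv)** The cubic lagrangian of [10] itself has an all-order completion, but its transformation rule has no off-shell completion (section 7).

## 2. Field Strengths and Tensorial Transformations

The metric is $(-,+,+,+)$. We write $X_{\alpha\dot\alpha}=\sigma^\mu_{\alpha\dot\alpha}X_\mu$ with $\sigma^\mu=(1,\vec\sigma)$, and $\xi^\alpha=\epsilon^{\alpha\beta}\xi_\beta$ with $\epsilon^{12}=\epsilon_{12}=1$. Then
$$X\cdot Y\equiv X_{\alpha\dot\alpha}Y^{\alpha\dot\alpha}=-2X_\mu Y^\mu .$$
Complex conjugation does *not* reverse the order of Grassmann numbers. For matrices we set $\bar X\equiv-X^\dagger$, so that $\overline{XY}=-(-1)^{|X||Y|}\bar Y\bar X$. Gauge fields are anti-hermitian.

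A superfield and its lowest component have the same name, and $\delta_Q=\varepsilon^\alpha\nabla_\alpha+\text{c.c.}$ The standard off-shell YM multiplet [8] is defined by
$$\begin{aligned}
&\{\nabla_\alpha,\nabla_\beta\}=0,\qquad \{\nabla_\alpha,\bar\nabla_{\dot\alpha}\}=D_{\alpha\dot\alpha},\qquad [\nabla_\beta,D_{\alpha\dot\alpha}]=\epsilon_{\beta\alpha}\bar\lambda_{\dot\alpha},\\
&\nabla_\alpha\bar\lambda_{\dot\alpha}=0,\qquad \nabla_\alpha\lambda_\beta=f_{\alpha\beta}+\epsilon_{\alpha\beta}d,\qquad \nabla_\alpha d=-\tfrac12D_{\alpha\dot\alpha}\bar\lambda^{\dot\alpha}.
\end{aligned}\tag{2.1}$$
Here $d$ is hermitian, and $F_{\alpha\dot\alpha,\beta\dot\beta}=\epsilon_{\dot\alpha\dot\beta}f_{\alpha\beta}+\epsilon_{\alpha\beta}\bar f_{\dot\alpha\dot\beta}$ is the spinor form of $F_{\mu\nu}=[D_\mu,D_\nu]$. With $\nabla^2\equiv\nabla_1\nabla_2$, repeated use of (2.1) gives $\nabla^2\lambda_\alpha=D_{\alpha\dot\alpha}\bar\lambda^{\dot\alpha}$ and the operator identities
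$$[\nabla^2,\bar\nabla_{\dot\alpha}]=\bar\lambda_{\dot\alpha}-D_{\alpha\dot\alpha}\nabla^\alpha,\tag{2.2a}$$
$$[\nabla^2,\bar\nabla^2]=\tfrac12D^{\alpha\dot\alpha}[\bar\nabla_{\dot\alpha},\nabla_\alpha]-d+\bar\lambda_{\dot\alpha}\bar\nabla^{\dot\alpha}-\lambda_\alpha\nabla^\alpha.\tag{2.2b}$$

Let $G\subset U(N)$ be compact, with Lie algebra $\mathfrak g$ and VM $(A_\mu,\lambda,d)$. The bosons of the TM and EVM are $N\times N$ matrices on which $G$ acts by conjugation: $g=e^\varphi$ is unitary, $K_\mu$ is anti-hermitian, and $B_{\mu\nu}$ and $C_{\mu\nu\rho}$ are hermitian. Their field strengths are
$$\begin{aligned}
P_\mu&\equiv g^{-1}\big[\partial_\mu g+(A_\mu+K_\mu)g-gA_\mu\big],\\
L_{\mu\nu}&\equiv2D_{[\mu}P_{\nu]}+[P_\mu,P_\nu],\\
\mathcal G_{\mu\nu\rho}&\equiv3D_{[\mu}B_{\nu\rho]}+C_{\mu\nu\rho},\\
H_{\mu\nu\rho\sigma}&\equiv4D_{[\mu}C_{\nu\rho\sigma]}+6[F_{[\mu\nu},B_{\rho\sigma]}].
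\end{aligned}\tag{2.3}$$
At lowest order $P_\mu=D_\mu\varphi+K_\mu$. The Bianchi identities are
$$D_{[\mu}L_{\nu\rho]}=[(F+L)_{[\mu\nu},P_{\rho]}],\qquad 4D_{[\mu}\mathcal G_{\nu\rho\sigma]}=H_{\mu\nu\rho\sigma}.\tag{2.4}$$
We mostly use the dual vector $S^\mu\equiv\frac16\epsilon^{\mu\nu\rho\sigma}\mathcal G_{\nu\rho\sigma}$, whose divergence is the dual of $H$.

The field strengths (2.3) are $G$-covariant. They are invariant under the tensorial transformations
$$\begin{aligned}
&\delta g=-\kappa g, &&\delta K_\mu=D_\mu\kappa+[K_\mu,\kappa],\\
&\delta B_{\mu\nu}=2D_{[\mu}\beta_{\nu]}-\gamma_{\mu\nu}, &&\delta C_{\mu\nu\rho}=3D_{[\mu}\gamma_{\nu\rho]}-3[F_{[\mu\nu},\beta_{\rho]}].
\end{aligned}\tag{2.5}$$
The gauge $g=1$, $B=0$ gives $P=K$ and $\mathcal G=C$, which is the absorption of the compensators.

The $\kappa$-transformation is a non-Abelian $U(N)$ gauge symmetry with connection $A+K$, and $g$ is a bifundamental of $U(N)\times G$. We extend $A+K$ to a multiplet of the form (2.1). Its gauge transform by $g$ is denoted by
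$$A'=A+P,\qquad F'=F+L,\qquad \lambda'=\lambda+\rho,\qquad d'.\tag{2.6}$$
The primed fields are $\kappa$-invariant. Covariant derivatives contain both connections when they act on $g$, and only that of $G$ otherwise.

## 3. Lagrangian and N = 1 Supersymmetry

For positive constants $e$, $e'$ and $v$, the lagrangian is
$$\mathcal L=\frac1{e^2}\mathcal L_{\rm YM}(A,\lambda,d)+\frac1{e'^2}\mathcal L_{\rm YM}(A+P,\ \lambda+\rho,\ d+\mathcal H)-2v^2\,{\rm tr}\,\mathcal H,\tag{3.1}$$
$$\mathcal L_{\rm YM}(A,\lambda,d)\equiv{\rm tr}\big[\tfrac12F_{\mu\nu}F^{\mu\nu}+\lambda^\alpha D_{\alpha\dot\alpha}\bar\lambda^{\dot\alpha}+d^2\big].$$
With $T_{\alpha\dot\alpha}\equiv\chi_\alpha\bar\chi_{\dot\alpha}+\bar\chi_{\dot\alpha}\chi_\alpha$, the hermitian matrix $\mathcal H$ is
$$\begin{aligned}
\mathcal H\equiv{}&D\cdot S+S\cdot S+\tfrac14P\cdot P+\tfrac12\big[(P-T)\cdot S-S\cdot(P-T)\big]\\
&+\tfrac14(P\cdot T+T\cdot P-T\cdot T)-\bar\chi^{\dot\alpha}P_{\alpha\dot\alpha}\chi^\alpha\\
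&+\tfrac12\big[(D_{\alpha\dot\alpha}\chi^\alpha)\bar\chi^{\dot\alpha}-\chi^\alpha D_{\alpha\dot\alpha}\bar\chi^{\dot\alpha}+(D_{\alpha\dot\alpha}\bar\chi^{\dot\alpha})\chi^\alpha-\bar\chi^{\dot\alpha}D_{\alpha\dot\alpha}\chi^\alpha\big]\\
&+\chi_\alpha\lambda^\alpha-\lambda'_\alpha\chi^\alpha+\bar\lambda_{\dot\alpha}\bar\chi^{\dot\alpha}-\bar\chi_{\dot\alpha}\bar\lambda'^{\dot\alpha}.
\end{aligned}\tag{3.2}$$
No terms have been omitted. In the gauge $g=1$, $B=0$, the lagrangian is a polynomial of degree at most eight.

The VM transforms by (2.1). For the other fields we define
$$X\equiv\tfrac12(P-T)+S,\qquad \bar X\equiv\tfrac12(P-T)-S,$$
$$\Lambda_{\dot\alpha}\equiv\bar\rho_{\dot\alpha}-(D+P)_{\alpha\dot\alpha}\chi^\alpha-\chi_\alpha\bar X^\alpha{}_{\dot\alpha},\tag{3.3}$$
where $P$ acts by left multiplication. Let $l_{\alpha\beta}$ be related to $L$ as $f_{\alpha\beta}$ is to $F$. The transformation rule is
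$$\nabla_\alpha g=g\chi_\alpha,\qquad \nabla_\alpha\chi_\beta=-\chi_\alpha\chi_\beta,\qquad \nabla_\alpha\bar\chi_{\dot\alpha}=\bar X_{\alpha\dot\alpha},\tag{3.4a}$$
$$\nabla_\beta P_{\alpha\dot\alpha}=\epsilon_{\beta\alpha}\bar\rho_{\dot\alpha}+D_{\alpha\dot\alpha}\chi_\beta+[P_{\alpha\dot\alpha},\chi_\beta],\tag{3.4b}$$
$$\nabla_\alpha\rho_\beta=l_{\alpha\beta}+\epsilon_{\alpha\beta}\mathcal H-\{\chi_\alpha,\lambda'_\beta\},\qquad \nabla_\alpha\bar\rho_{\dot\alpha}=-\{\chi_\alpha,\bar\lambda'_{\dot\alpha}\},\tag{3.4c}$$
$$2\nabla_\beta S_{\alpha\dot\alpha}=D_{\beta\dot\alpha}\chi_\alpha+X_{\beta\dot\alpha}\chi_\alpha-\chi_\beta X_{\alpha\dot\alpha}-\epsilon_{\beta\alpha}\Lambda_{\dot\alpha},\tag{3.4d}$$
together with the conjugate equations. Since $\gamma_{\mu\nu}$ shifts $B_{\mu\nu}$, we may choose $\delta_QB$ freely and read off $\delta_QC$ from (3.4d). Closure on $S$ then implies closure on $B$ and $C$ up to a $\gamma$-transformation.

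*The rule (3.4) closes off shell, and the action of (3.1) is exactly invariant.* We prove this in four steps.

**(I) The constraint.** Start from the two YM multiplets and an unconstrained unitary superfield $g$, which together form an off-shell representation. Impose
$$\nabla^2g=0.\tag{3.5}$$
The superfield $\nabla^2g$ is covariantly antichiral. Hence (3.5) amounts to the three component conditions
$$\nabla^2g=0,\qquad\bar\nabla_{\dot\alpha}\nabla^2g=0,\qquad\bar\nabla^2\nabla^2g=0,$$
which supersymmetry maps into each other and their derivatives.

We solve them in order of dimension. The first fixes the $\theta^2$ component of $g$, and the second fixes its $\theta^2\bar\theta$ component. For the third, write
$$2g^{-1}\bar\nabla^2\nabla^2g=g^{-1}\{\nabla^2,\bar\nabla^2\}g-g^{-1}[\nabla^2,\bar\nabla^2]g .$$
The first term is the free anti-hermitian $\theta^2\bar\theta^2$ component of $g$, plus terms of lower components. By (2.2b), the second term is the hermitian matrix $d'-d$, plus terms of lower components. The third condition therefore fixes the top component of $g$ and the field $d'$.

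Each solution is algebraic and unique, so nothing is imposed on the remaining fields. These are the VM, $K$, $\rho$, and the $\theta^0$, $\theta$ and $\theta\bar\theta$ components of $g$. They consequently carry an off-shell representation.

**(II) The transformation rule.** Define
$$\chi_\alpha=g^{-1}\nabla_\alpha g,\qquad X_{\alpha\dot\alpha}=\bar\nabla_{\dot\alpha}\chi_\alpha,\qquad S=\tfrac12(X-\bar X).$$
Then (3.5) is equivalent to $\nabla_\alpha\chi_\beta=-\chi_\alpha\chi_\beta$.

The operators $\nabla+\chi$, $\bar\nabla+\bar\chi$ and $D+P$ obey (2.1) with the primed fields. Their anticommutator gives $X+\bar X+T=P$, as in (3.3). The other relations in (2.1) give (3.4b) and (3.4c), with $d'-d$ in place of $\mathcal H$.

Next, apply (2.2a) to $g$ and use
$$\nabla^2(g\bar\chi_{\dot\alpha})=g\big(\chi_\alpha\bar X^\alpha{}_{\dot\alpha}+\nabla^2\bar\chi_{\dot\alpha}\big).$$
This gives $\nabla^2\bar\chi_{\dot\alpha}=\Lambda_{\dot\alpha}$, and so $\nabla_\beta\bar X_{\alpha\dot\alpha}=\epsilon_{\beta\alpha}\Lambda_{\dot\alpha}$. Combining it with $\nabla_\beta X_{\alpha\dot\alpha}=D_{\beta\dot\alpha}\chi_\alpha+\bar\nabla_{\dot\alpha}(\chi_\beta\chi_\alpha)$ yields (3.4d).

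**(III) The auxiliary field.** We compute $Z\equiv g^{-1}\nabla^2\bar\nabla^2g$ in two ways. From (2.2b) and (3.5),
$$\begin{aligned}
Z={}&(D+P)^{\alpha\dot\alpha}\big[S_{\alpha\dot\alpha}+\tfrac12(\bar\chi_{\dot\alpha}\chi_\alpha-\chi_\alpha\bar\chi_{\dot\alpha})\big]-(d'-d)\\
&+\bar\lambda'_{\dot\alpha}\bar\chi^{\dot\alpha}-\bar\chi_{\dot\alpha}\bar\lambda^{\dot\alpha}-\lambda'_\alpha\chi^\alpha+\chi_\alpha\lambda^\alpha.
\end{aligned}\tag{3.6}$$
On the other hand, the conjugate of (3.4a) gives $\bar\nabla_{\dot\alpha}\bar\chi_{\dot\beta}=-\bar\chi_{\dot\beta}\bar\chi_{\dot\alpha}$. Therefore $\bar\nabla^2g=gM$ with $M\equiv\bar\chi_{\dot\alpha}\bar\chi^{\dot\alpha}$, and $Z=\chi_\alpha\nabla^\alpha M+\nabla^2M$. Here
$$\nabla^\alpha M=\bar X^\alpha{}_{\dot\alpha}\bar\chi^{\dot\alpha}-\bar\chi_{\dot\alpha}\bar X^{\alpha\dot\alpha},\qquad
\nabla^2M=\Lambda_{\dot\alpha}\bar\chi^{\dot\alpha}+\bar\chi_{\dot\alpha}\Lambda^{\dot\alpha}-\bar X\cdot\bar X.\tag{3.7}$$
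On inserting (3.3), the terms of the form $\chi\bar X\bar\chi$ cancel, and
$$\begin{aligned}
Z={}&-(\bar X+T)\cdot\bar X+\bar\rho_{\dot\alpha}\bar\chi^{\dot\alpha}+\bar\chi_{\dot\alpha}\bar\rho^{\dot\alpha}\\
&-[(D+P)_{\alpha\dot\alpha}\chi^\alpha]\bar\chi^{\dot\alpha}+\bar\chi^{\dot\alpha}(D+P)_{\alpha\dot\alpha}\chi^\alpha.
\end{aligned}\tag{3.8}$$
Equating (3.6) with (3.8) gives
$$d'=d+\mathcal H.\tag{3.9}$$
The result (3.2) is hermitian, although neither (3.6) nor (3.8) is manifestly so. This checks the computation.

**(IV) The invariance.** Each $\mathcal L_{\rm YM}$ is the standard invariant $-\frac12\nabla^2{\rm tr}(\lambda_1\lambda_2)+\text{c.c.}$, up to a total derivative. By (3.9), ${\rm tr}\,\mathcal H={\rm tr}\,d'-{\rm tr}\,d$ is a Fayet-Iliopoulos term, which varies into a total derivative by (2.1). The three terms of (3.1) are thus separately invariant. (*Q.E.D.*)

The Fayet-Iliopoulos term supplies all the masses. For $G=U(N)$, the multiplet of $A+e^2P/(e^2+e'^2)$ is massless, and the rest of the quadratic lagrangian is
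$$\begin{aligned}
&\frac1{e^2+e'^2}\,{\rm tr}\big[\tfrac12L_{\mu\nu}^2-\tfrac16H_{\mu\nu\rho\sigma}^2+\rho^\alpha\partial_{\alpha\dot\alpha}\bar\rho^{\dot\alpha}\big]\\
&\quad+v^2\,{\rm tr}\big[P_\mu^2-\tfrac23\mathcal G_{\mu\nu\rho}^2+4\chi^\alpha\partial_{\alpha\dot\alpha}\bar\chi^{\dot\alpha}+2\rho_\alpha\chi^\alpha+2\bar\rho_{\dot\alpha}\bar\chi^{\dot\alpha}\big].
\end{aligned}\tag{3.10}$$
After rescaling, this is the free lagrangian of [10] with $m^2=(e^2+e'^2)v^2$.

## 4. Field Equations

The square of $\mathcal H$ contains products of fermion derivatives, so the absence of extra DOF needs a proof. We treat $d'$ as independent and impose (3.9) with a hermitian multiplier $\phi$:
$$\begin{aligned}
\mathcal L_1={}&\frac1{e^2}\mathcal L_{\rm YM}(A,\lambda,d)+\frac1{e'^2}\mathcal L_{\rm YM}(A',\lambda',d')\\
&+2\,{\rm tr}\big[(\phi-v^2)(d'-d)-\phi\mathcal H\big].
\end{aligned}\tag{4.1}$$
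The pair $(\phi,d')$ is auxiliary, and its elimination returns (3.1). Let $\Pi$ be the orthogonal projection onto $\mathfrak g_{\mathbb C}$, and let $\doteq$ denote a field equation. Varying $d'$, $d$, $S$, $\lambda'$ and $\lambda$ gives
$$d'\doteq-e'^2(\phi-v^2),\qquad d\doteq e^2\,\Pi(\phi-v^2),\tag{4.2a}$$
$$\phi S_\mu+S_\mu\phi\doteq\tilde D_\mu\phi\equiv D_\mu\phi+\tfrac12[P_\mu-T_\mu,\phi],\tag{4.2b}$$
$$D'_{\alpha\dot\alpha}\bar\lambda'^{\dot\alpha}\doteq2e'^2\chi_\alpha\phi,\qquad D_{\alpha\dot\alpha}\bar\lambda^{\dot\alpha}\doteq-2e^2\,\Pi(\phi\chi_\alpha).\tag{4.2c}$$
The vacuum has $\phi=v^2$.

*On the domain where the matrix $\phi$ is positive definite, the system has the DOF of Table 1 and non-negative bosonic energy.*

To see this, let $\phi_i>0$ be the eigenvalues of $\phi$ at a point, and use its eigenbasis there. Eq. (4.2b) has the unique solution $(S_\mu)_{ij}=(\tilde D_\mu\phi)_{ij}/(\phi_i+\phi_j)$. After eliminating $S$, $d$ and $d'$, the bosonic part of (4.1) is
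$$\begin{aligned}
\mathcal L_{\rm B}={}&\frac{{\rm tr}\,F_{\mu\nu}^2}{2e^2}+\frac{{\rm tr}\,F_{\mu\nu}'^2}{2e'^2}-\sum_{i,j}\left[\frac{2\,|(\tilde D_\mu\phi)_{ij}|^2}{\phi_i+\phi_j}+\frac{\phi_i+\phi_j}{2}\,|(P_\mu)_{ij}|^2\right]\\
&-e'^2\,{\rm tr}(\phi-v^2)^2-e^2\,{\rm tr}\big[\Pi(\phi-v^2)\big]^2 .
\end{aligned}\tag{4.3}$$
This is a YM system coupled to a sigma model with a positive metric and a non-negative potential. Its energy density is a sum of squares.

The only terms with fermion derivatives are the two gaugino kinetic terms and
$$\sum_{i,j}(\phi_i+\phi_j)\big[\chi^\alpha_{ij}(D_{\alpha\dot\alpha}\bar\chi^{\dot\alpha})_{ji}-(D_{\alpha\dot\alpha}\chi^\alpha)_{ij}\bar\chi^{\dot\alpha}_{ji}\big].\tag{4.4}$$
They are of first order, non-degenerate, and all of the same sign. The remaining couplings are at most linear in bosonic velocities. The number of DOF is therefore the same as in the vacuum. (*Q.E.D.*)

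We can confirm (4.2) independently. The primed version of (2.1), together with (4.2a) and (4.2c), implies
$$\nabla_\alpha\phi\doteq\phi\chi_\alpha,\qquad\bar\nabla_{\dot\alpha}\phi\doteq-\bar\chi_{\dot\alpha}\phi.\tag{4.5}$$
The anticommutator of the two derivatives gives $D\phi\doteq\phi X-\bar X\phi$. This is exactly (4.2b), including its fermionic term.

Eq. (4.5) also says that $g\phi$ is covariantly chiral on shell. The metric in (4.3) is that of the Kähler potential $4\,{\rm tr}\sqrt{(g\phi)^\dagger g\phi}$, known from the meson moduli space of supersymmetric QCD [12]. Thus (3.1) is a polynomial three-form formulation of a non-polynomial gauged sigma model.

For $G=SU(N)$ the singlets need not propagate. The trace part of the primed multiplet is a separate invariant in the second term of (3.1), and we may omit it. Then ${\rm tr}\,d'$ and ${\rm tr}\,\lambda'$ impose ${\rm tr}\,\phi\doteq Nv^2$ and ${\rm tr}(\chi\phi)\doteq0$, while ${\rm tr}\,P_\mu$ is fixed algebraically. The positive forms in (4.3) and (4.4) stay positive under these eliminations. The propagating fields are then exactly the adjoint fields of [10].

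## 5. Parity-Odd Terms

The two parity-odd couplings of [10] have exact counterparts, and neither changes (3.4). The first is the total derivative $\epsilon^{\mu\nu\rho\sigma}{\rm tr}(F'_{\mu\nu}F'_{\rho\sigma})$.

For the second, note that
$${\rm tr}\,M=2\bar\nabla_{\dot1}{\rm tr}\,\bar\chi_{\dot2}=-2\bar\nabla_{\dot2}{\rm tr}\,\bar\chi_{\dot1}.$$
Hence ${\rm tr}\,M$ is chiral, and $\nabla^2{\rm tr}\,M$ is an invariant. By (3.7), its real part is $-{\rm tr}\,\mathcal H$ up to a total derivative, which confirms the trace of (3.2). Its imaginary part gives, for any real constant $b$,
$$\mathcal L_b=ib\,{\rm tr}\big[S\cdot P+S^{\alpha\dot\alpha}(\bar\chi_{\dot\alpha}\chi_\alpha-\chi_\alpha\bar\chi_{\dot\alpha})+\bar\rho_{\dot\alpha}\bar\chi^{\dot\alpha}-\rho_\alpha\chi^\alpha\big].\tag{5.1}$$
This contains the $\mathcal G\wedge P$ coupling and the pseudoscalar fermion mass.

## 6. General Cosets

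We now ask which groups can replace $U(N)\times G$. Take a YM multiplet for a Lie group $\hat G$, and a compensator $\varphi^i$ valued in $\hat G/G$. Put $\chi^i_\alpha=\nabla_\alpha\varphi^i$. Suppose that the constraint fixes the $\theta^2$ component of $\varphi$, respects gauge, Lorentz and R-symmetry, and has no dimensionful constant. It must then have the form
$$\mathcal D_\alpha\chi^i_\beta\equiv\nabla_\alpha\chi^i_\beta+\Gamma^i_{jk}(\varphi)\chi^j_\alpha\chi^k_\beta=0,\tag{6.1}$$
where $\Gamma$ is an invariant torsion-free connection on the complexified tangent bundle.

*The constraint (6.1) defines an off-shell TM and EVM, with $\chi$ unconstrained, if and only if $\Gamma$ is flat.*

For necessity, (6.1) and $\{\nabla_\alpha,\nabla_\beta\}=0$ imply
$$0=\{\mathcal D_1,\mathcal D_1\}\chi^i_2=\chi_1^j\chi_1^k\,R_{jk}{}^i{}_l\,\chi_2^l .\tag{6.2}$$
Since $\chi_1$ and $\chi_2$ are independent, the curvature must vanish. Corrections to (6.1) of higher dimension cannot help, because they add only terms of dimension above $3/2$ to (6.2).

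For sufficiency, a flat torsion-free connection provides local complex functions $z^a(\varphi)$ whose differentials form a parallel coframe. Invariance makes $\hat G$ act affinely on them, and (6.1) becomes $\nabla^2z^a=0$. Step (I) of section 3 now applies, with $g^{-1}$ replaced by $(\partial z/\partial\varphi)^{-1}$. The last condition fixes the coset components of the auxiliary field. (*Q.E.D.*)

Two cases are of direct interest.

**(i) Self-interacting adjoint multiplets.** Let $\hat G=G\times G$ with $G$ compact. *The multiplet exists if and only if $\mathfrak g$ is a direct sum of algebras $\mathfrak u(N_i)$.*

The argument uses the known relation between bi-invariant flat connections and associative algebras [13]. Such a connection is a product on $\mathfrak g_{\mathbb C}$. Let $\ell_x$ and $r_x$ be its left and right multiplications. Vanishing torsion, flatness and invariance read
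$${\rm ad}_x=\ell_x-r_x,\qquad[\ell_x,\ell_y]=\ell_{[x,y]},\qquad[{\rm ad}_x,\ell_y]=\ell_{[x,y]}.$$
Hence $[r_x,\ell_y]=0$, so the product is associative.

By Wedderburn's theorem, the algebra is a sum of matrix algebras plus a nilpotent ideal. The latter is a nilpotent Lie ideal of a reductive Lie algebra, and is therefore central. This gives the stated form of $\mathfrak g$, and section 3 gives the converse. In particular, the singlets of the $SU(N)$ model cannot be removed off shell within (6.1).

**(ii) Arbitrary groups and representations.** Let $\hat G=G\ltimes R$, where $R$ is a real representation with invariant inner product $(\ ,\ )$. The coset is flat, so an off-shell multiplet with $\nabla_\alpha\chi_\beta=0$ always exists. Let $\rho$ be the translation-invariant gaugino of $R$. Since $\bar\chi$ is chiral, a polynomial invariant is
$$-\tfrac14\nabla^2\bar\nabla^2\big[(\chi^\alpha,\rho_\alpha)+\text{c.c.}\big]-m^2\big[\nabla^2(\bar\chi_{\dot1},\bar\chi_{\dot2})+\text{c.c.}\big].\tag{6.3}$$
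In the free limit $\rho_\alpha=\bar\nabla^2\chi_\alpha+\partial_{\alpha\dot\alpha}\bar\chi^{\dot\alpha}$. The first term then equals $\frac14\nabla^2(\rho_1,\rho_2)+\text{c.c.}$ up to a total derivative, and (6.3) reduces to (3.10) after rescaling. We make no claim about the energy of this model.

## 7. All-Order Form of the Cubic Model

We now return to the vertices of [10] themselves, for any compact $G$ and any real representation $R$. We set $m=1$, which only fixes the unit of length. The VM fields act on $R$ as antisymmetric matrices, so that $(X,\lambda Y)=f^{IJK}X^I\lambda^JY^K$ in the adjoint case.

Gauge $G\ltimes R$, and let $\Phi=\varphi+i\phi$ be a covariantly chiral superfield in $R_{\mathbb C}$, shifted by the translations. In this section $\chi=\nabla\Phi$, $\mathcal F=\nabla^2\Phi$ and $P=D\varphi+K$. The translation-invariant components of the $K$-multiplet are $(L,\rho,ih)$, and $d=i\mathsf d$, with $h$ and $\mathsf d$ real. The gaugino of $G\ltimes R$, acting on $\Phi$, gives the chiral superfield $\Omega_\alpha=\rho_\alpha+i\lambda_\alpha\phi$. An exact invariant is therefore
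$$\mathcal L_2=\tfrac14\big\{\nabla^2[(\lambda_1,\lambda_2)+(\Omega_1,\Omega_2)]+\text{c.c.}\big\}+\nabla^2\bar\nabla^2(\phi,\phi).\tag{7.1}$$
It has the same propagating fields and types of couplings as the Proca-YM system of [3]. What we add is its three-form version and the identification with [10].

From (2.1) and (2.2), the components of $\Omega$ are
$$\begin{aligned}
\Theta_{\beta\alpha}\equiv\nabla_\beta\Omega_\alpha&=l_{\alpha\beta}+if_{\alpha\beta}\phi+\epsilon_{\beta\alpha}(ih-\mathsf d\phi)-\lambda_\alpha\chi_\beta,\\
\Xi_\alpha\equiv\nabla^2\Omega_\alpha&=D_{\alpha\dot\alpha}\bar\rho^{\dot\alpha}+i(D_{\alpha\dot\alpha}\bar\lambda^{\dot\alpha})\phi-\bar\lambda^{\dot\alpha}P_{\alpha\dot\alpha}-f_{\alpha\beta}\chi^\beta-i\mathsf d\chi_\alpha+\lambda_\alpha\mathcal F .
\end{aligned}$$
Up to a total derivative, and with $\mathcal L_{\rm VM}$ the canonically normalized YM term,
$$\begin{aligned}
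\mathcal L_2={}&\mathcal L_{\rm VM}-\tfrac14\big[\tfrac12(\Theta_{\alpha\beta},\Theta^{\alpha\beta})+(\Omega^\alpha,\Xi_\alpha)+\text{c.c.}\big]-\tfrac12P_\mu^2-\tfrac12(D_\mu\phi)^2\\
&-\tfrac12(\chi^\alpha,D_{\alpha\dot\alpha}\bar\chi^{\dot\alpha})+\tfrac12|\mathcal F|^2+(\phi,h)+\tfrac12\big[(\chi^\alpha,\rho_\alpha-i\lambda_\alpha\phi)+\text{c.c.}\big].
\end{aligned}\tag{7.2}$$

By partial integration, the terms of the forms $\phi\lambda D\bar\rho$ and $\phi\rho D\bar\lambda$ combine into
$$(j^\mu,D_\mu\phi)\equiv\tfrac14\big[i(\rho^\alpha,\bar\lambda^{\dot\alpha}D_{\alpha\dot\alpha}\phi)+\text{c.c.}\big].$$
Introduce a vector $Q_\mu$, dual to $\mathcal G$, by
$$\mathcal L_3=\mathcal L_2+\tfrac12(Q_\mu-D_\mu\phi+j_\mu)^2.\tag{7.3}$$
This is exactly invariant with $\delta_QQ_\mu=\delta_Q(D_\mu\phi-j_\mu)$. The terms containing $D\phi$ now become $\frac12(Q+j)^2+(\phi,D_\mu Q^\mu)$.

The fields $\phi$, $h$, $\mathsf d$ and $\mathcal F$ thus appear without derivatives, and their Hessian at the origin is invertible. Their equations have a unique analytic solution near the vacuum. Substituting it gives an exactly supersymmetric lagrangian with only the fields of [10].

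*This lagrangian agrees with eq. (3.1) of [10] through cubic order.* To this order it suffices to insert the lowest-order solution $h=-\phi=-D_\mu Q^\mu$, $\mathsf d=\mathcal F=0$. Define
$$\mathsf H\equiv-D_\mu Q^\mu-\tfrac14(if_{\alpha\beta}l^{\alpha\beta}+\text{c.c.}).\tag{7.4}$$
We find the canonical kinetic and mass terms, including $\frac12Q_\mu^2+\frac12\mathsf H^2$, and
$$\begin{aligned}
\tfrac14\big[&(\rho^\alpha,f_{\alpha\beta}\chi^\beta)+(l_{\alpha\beta},\lambda^\alpha\chi^\beta)\\
&+(\rho^\alpha,\bar\lambda^{\dot\alpha}(P+iQ)_{\alpha\dot\alpha})-i(\mathsf H,\lambda^\alpha\chi_\alpha)+\text{c.c.}\big].
\end{aligned}\tag{7.5}$$
The four-component notation of [10] is recovered by
$$\begin{aligned}
&\bar\xi\eta=\tfrac12(\xi^\alpha\eta_\alpha+\text{c.c.}),\qquad(\gamma^\mu\eta)_\alpha=-\sigma^\mu_{\alpha\dot\alpha}\bar\eta^{\dot\alpha},\qquad(\tfrac12\gamma^{\mu\nu}F_{\mu\nu}\eta)_\alpha=f_{\alpha\beta}\eta^\beta,\\
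&(\tfrac16\gamma^{\mu\nu\rho}\mathcal G_{\mu\nu\rho}\eta)_\alpha=iQ_{\alpha\dot\alpha}\bar\eta^{\dot\alpha},\qquad(\tfrac1{24}\gamma^{\mu\nu\rho\sigma}H_{\mu\nu\rho\sigma}\eta)_\alpha=-i\mathsf H\eta_\alpha,
\end{aligned}\tag{7.6}$$
where $\mathcal G$ and $H$ are now the field strengths of [10]. With (7.6), eq. (7.4) is the Bianchi identity (2.2b) of [10]. The terms of (7.5) become its $\chi\rho F$, $\lambda\chi L$, $\lambda\rho\mathcal D\varphi$, $\lambda\rho\mathcal G$ and $\lambda\chi H$ couplings. Their coefficients are $-\frac14$, $\frac14$, $-\frac12$, $-\frac1{12}$ and $\frac1{48}$, respectively, as in [10]. (*Q.E.D.*)

The bosonic part of the completion is, exactly,
$$-\tfrac14F_{\mu\nu}^2-\tfrac14L_{\mu\nu}^2-\tfrac12P_\mu^2-\tfrac1{12}\mathcal G_{\mu\nu\rho}^2+\tfrac12\Big(\mathsf H,\big[1+\tfrac12F_{\mu\nu}F^{\mu\nu}\big]^{-1}\mathsf H\Big),\tag{7.7}$$
where $F_{\mu\nu}F^{\mu\nu}$ in the last term is a matrix on $R$. Unlike (3.1), it is non-polynomial and has a pole at strong YM fields.

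*No local gauge-covariant terms of cubic or higher order can make the rule (3.2) of [10] close off shell.* By (7.6), that rule contains, through quadratic order,
$$\nabla_\alpha\chi_\beta=\tfrac12\epsilon_{\alpha\beta}\bar\lambda_{\dot\alpha}\bar\rho^{\dot\alpha},\qquad\nabla_\alpha\bar\rho_{\dot\alpha}=-\tfrac12\bar\lambda_{\dot\alpha}\chi_\alpha,\qquad\nabla_\alpha\bar\lambda_{\dot\alpha}=0.\tag{7.8}$$
Consider a configuration with $\lambda$ and $\chi_1$ constant, and with $\chi_2$, $\rho$ and all bosons zero. On it, the linearized variation of every covariant field vanishes. Moreover, $\nabla_1\chi_2$ has no linear term. Higher-order additions to the rule therefore affect $\nabla_1\nabla_1\chi_2$ only at quartic order or beyond. At cubic order (7.8) gives
$$\nabla_1\nabla_1\chi_2=\tfrac14\bar\lambda^I_{\dot1}\bar\lambda^J_{\dot2}\,\{t_I,t_J\}\,\chi_1\neq0,\tag{7.9}$$
where $t_I$ are the adjoint generators. Off-shell closure requires the left side to be a gauge transformation of $\chi_2$, and this vanishes on our configuration. (*Q.E.D.*)

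## 8. Concluding Remarks

We have shown that the compensator mechanism for an extra vector multiplet exists exactly. The main points are:

**(i)** The constraint $\nabla^2g=0$ on a unitary superfield turns the auxiliary field of a non-Abelian vector multiplet into the field strength of a three-form, with the non-linear terms (3.2).

**(ii)** Two YM lagrangians and a Fayet-Iliopoulos term then give the polynomial off-shell action (3.1). Its bosonic energy is non-negative for $\phi>0$.

**(iii)** Within the class (6.1), off-shell closure is equivalent to flatness of the coset connection.

**(iv)** The cubic lagrangian of [10] has the all-order completion (7.3), although its transformation rule closes at best on shell.

The models (3.1) and (7.3) share their free limit, but only the second is built from the cubic vertices of [10]. For groups other than $U(N)$ and $SU(N)$, the massive fields of (3.1) fill all of $\mathfrak u(N)$, which is larger than the adjoint representation. All our results are classical. We have not studied anomalies, the boundary $\det\phi=0$, or the coupling to supergravity.
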